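# Change Detection via Affine Detectors: Near-Optimality by Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main result of Y. Cao, V. Guigues, A. Juditsky, A. Nemirovski and Y. Xie, "Change detection via affine and quadratic detectors," *Electronic Journal of Statistics* **12**:1–57, 2018. That result says that their sequential rules detect signals of nearly the smallest detectable magnitude under Gaussian or sub-Gaussian noise. We derive it from a single scaling inequality, which replaces two convexity arguments and a three-case analysis. The procedures and assumptions are unchanged, and in two of the three cases the non-optimality factor improves to its square root.

**MSC:** Primary 62C20; secondary 90C25.

**Keywords:** change-point detection, affine detectors.

## 1. Introduction

The classical theory of sequential change detection, going back to Page [10], Shiryaev [11] and Lorden [9], deals with specified distributions before and after the change. Cao et al. [2] treat composite hypotheses on the input of a linear system, using the tests based on convex optimization from [5, 7]. Their main guarantee [2, Proposition 3.4] compares the magnitude of the signals which their rules detect with a lower bound valid for all rules.

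### 1.1. Outline

Our aim is to prove this guarantee by more elementary means.

**Illustrating problem.** Suppose that the noise is standard Gaussian, the only nuisance is zero, and the signals of a given shape and magnitude at least $\rho$ form a convex set $\rho W$. Let $s(\rho)$ be half the distance from the origin to the corresponding noiseless observations.

A test which knows the shape and is run once has both error probabilities at most $\epsilon$ only if $s(\rho)\ge \operatorname{ErfInv}(\epsilon)$. To watch $K$ shapes at $d$ instants, a union bound shows that it suffices to have
$$s(\rho)\ge\tfrac12[\operatorname{ErfInv}(\epsilon)+\operatorname{ErfInv}(\epsilon/(Kd))].$$
Since $s(\rho)$ is proportional to $\rho$, the loss in magnitude is the ratio of the two right hand sides.

**Scope.** In [2], the nuisances, the admissible inputs and the noise matrices all range over convex compact sets, and proportionality fails. However, we need only the inequality
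$$s(\lambda\rho)\le\lambda s(\rho),\qquad 0<\lambda\le1,\tag{1.1}$$
and it always holds: *multiply the least favorable pair of inputs by $\lambda$, and keep the noise matrix as it is.* This yields Proposition 3.2 below, which contains all three cases of [2, Proposition 3.4]. We do not discuss the quadratic detectors of [2], for which no near-optimality theorem is stated there.

**Comments.** The proof in [2] imports a result on saddle points from [7], where the Sion–Kakutani theorem is used. It then shows, by the Schur Complement Lemma, that the saddle point value $-s^2/2$ is concave in $\rho$. This gives only $s(\lambda\rho)\le\sqrt\lambda\,s(\rho)$. A second argument gives convexity of $s$, and hence (1.1), when there is a largest noise matrix, and three cases are analyzed. The proof below needs no minimax theorem, neither convexity statement, and no largest matrix.

The procedures and the accounting of their errors (Proposition 3.1) are due to [2]. Lemma 3.2 is also known [7]; we prove it directly to keep the argument complete. Building a test from a closest pair of points goes back to [3, 1], and is applied to sequential detection, with the Euclidean distance, in [6]. Obtaining a saddle point from the optimality conditions at a least favorable point is a standard device in robust filtering [12, 8]. Inequality (1.1) is an analogue of the subhomogeneity of the modulus of continuity in estimation over convex sets [4]. Our contribution is the observation that it holds throughout the setup of [2] and suffices for near-optimality.

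### 1.2. Terminology and notation

1. $\operatorname{Erf}(r)=(2\pi)^{-1/2}\int_r^\infty e^{-u^2/2}du$, and $\operatorname{ErfInv}$ is its inverse, a positive decreasing function on $(0,1/2)$. Recall that $\operatorname{Erf}(r)\le e^{-r^2/2}$ for $r\ge0$.
2. A random vector $\xi$ is *sub-Gaussian with matrix $\Theta$* if $\mathbf E\,e^{h^T\xi}\le e^{h^T\Theta h/2}$ for all $h$.

The proofs are collected in the appendix.

## 2. Dynamic change detection: preliminaries

An unknown input $x\in\mathbf R^n$ produces the observations
$$y^t=S_t(Ax+\xi)=A_tx+\xi^t,\qquad t=1,\dots,d.$$
Here $A$ and the full row rank matrices $S_t$ are known, and $y^t$ determines $y^{t-1}$. We are given a nonempty convex compact set $\mathcal U$ of positive definite matrices.

- In the *Gaussian case*, $\xi\sim\mathcal N(0,\Theta)$ for some $\Theta\in\mathcal U$.
- In the *sub-Gaussian case*, $\xi$ is sub-Gaussian with some matrix $\Theta\in\mathcal U$.

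The noise $\xi^t$ is then of the same kind, with matrix in $\mathcal U_t=\{S_t\Theta S_t^T:\Theta\in\mathcal U\}$. This is again a convex compact set of positive definite matrices.

A procedure consists of rules $\mathcal T_1,\dots,\mathcal T_d$. The rule $\mathcal T_t$ maps $y^t$ to a *signal* or a *nuisance* conclusion, and the procedure stops at the first signal conclusion. As in the proofs of [2], "detection at time $t$" means that $\mathcal T_t$ makes the signal conclusion, so that the procedure stops no later than $t$.

## 3. Change detection via affine detectors

### 3.1. Setup

The assumptions are those of [2, Section 3.1].

1. Inputs lie in a convex compact set $X\subset\mathbf R^n$. The *nuisances* form a convex compact set $N\subset X$ containing $0$.
2. Each *shape* $k=1,\dots,K$ is described by a convex compact set $V_k\subset X$ containing $0$, and a closed convex set $W_k$ such that $0\notin W_k$ and $\lambda W_k\subset W_k$ for $\lambda\ge1$.
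3. The *signals of shape $k$ and magnitude at least $\rho>0$* form the set
$$X_k^\rho=(V_k+\rho W_k)\cap X,$$
which is assumed to be nonempty for some $\rho>0$.

The sets $X_k^\rho$ are convex and compact, and they shrink as $\rho$ grows. For $\rho_0>0$, the set
$$\{(\rho,x):\rho\ge\rho_0,\ x\in X_k^\rho\}\tag{3.1}$$
is compact. Indeed, it is the projection of $\{(\rho,x,v)\in[\rho_0,\infty)\times X\times V_k:(x-v)/\rho\in W_k\}$, which is closed, and is bounded because $W_k$ is at a positive distance from $0$. In particular, there is a largest $\rho=R_k$ with $X_k^\rho\neq\emptyset$.

### 3.2. Construction

#### 3.2.1. Implementation: preliminaries

For $0<\rho\le R_k$, define the *separation* of nuisances from signals by
$$s_{tk}(\rho)=\min_{z\in N,\ x\in X_k^\rho,\ \Theta\in\mathcal U_t}f_t(z,x,\Theta),\qquad f_t(z,x,\Theta)=\tfrac12\|\Theta^{-1/2}A_t(z-x)\|_2.\tag{3.2}$$

**Lemma 3.1.** (i) *For $0<\lambda\le1$ one has $s_{tk}(\lambda\rho)\le\lambda s_{tk}(\rho)$. In particular, $s_{tk}$ is nondecreasing.*

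(ii) *If $0<\delta\le s_{tk}(R_k)$, the equation $s_{tk}(\rho)=\delta$ has exactly one root in $(0,R_k]$.*

Part (ii) serves only to show that the thresholds below are well defined.

The detectors of [2] come from the problem
$$\mathcal{SV}_{tk}(\rho)=\min_h\ \max_{z\in N,\ x\in X_k^\rho,\ \Theta\in\mathcal U_t}\Big[\Phi(h;z,x,\Theta):=\tfrac12h^TA_t(x-z)+\tfrac12h^T\Theta h\Big].\tag{3.3}$$
A saddle point $(h_*;z_*,x_*,\Theta_*)$ defines the *affine detector*
$$\phi(y)=h_*^T\big[y-\tfrac12A_t(z_*+x_*)\big].\tag{3.4}$$

**Lemma 3.2.** *Let $s=s_{tk}(\rho)$. Problem (3.3) has a saddle point, and $\mathcal{SV}_{tk}(\rho)=-s^2/2$. For every saddle point,*
$$\phi(A_tz)\ge s^2\ \ (z\in N),\qquad \phi(A_tx)\le-s^2\ \ (x\in X_k^\rho),\qquad h_*^T\Theta h_*\le s^2\ \ (\Theta\in\mathcal U_t).\tag{3.5}$$

#### 3.2.2. Implementation: the rules

Fix $\epsilon\in(0,1/2)$ and positive $\epsilon_1,\dots,\epsilon_d$ with sum $\epsilon$. For $L\ge1$, put
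$$g_t(L)=\begin{cases}\frac12[\operatorname{ErfInv}(\epsilon_t/L)+\operatorname{ErfInv}(\epsilon)],&\text{Gaussian case},\\[3pt] \sqrt{\ln(L/(\epsilon\epsilon_t))},&\text{sub-Gaussian case}.\end{cases}$$
Let $g_t(0)$ be $\frac12\operatorname{ErfInv}(\epsilon)$ and $0$, respectively, so that $g_t$ is nondecreasing. The rule $\mathcal T_t$ is built in three steps.

1. Let $L_t(\delta)=\operatorname{Card}\{k:s_{tk}(R_k)>\delta\}$, and let $\delta_t$ be the least $\delta\ge0$ with $\delta\ge g_t(L_t(\delta))$. It exists because $L_t$ is a right-continuous step function and $\delta=g_t(K)$ qualifies. Thus
$$g_t(L_t(\delta_t))\le\delta_t\le g_t(K).\tag{3.6}$$

2. Call $k$ *active* if $s_{tk}(R_k)>\delta_t$. If no shape is active, $\mathcal T_t$ makes the nuisance conclusion. Otherwise $\delta_t>0$. For each active $k$, define $\rho_{tk}$ by $s_{tk}(\rho_{tk})=\delta_t$, and let $\phi_{tk}$ be a detector (3.4) for $\rho=\rho_{tk}$.

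3. $\mathcal T_t$ makes the signal conclusion exactly when $\phi_{tk}(y^t)<\alpha_t$ for some active $k$, where
$$\alpha_t=\begin{cases}\frac12\delta_t[\operatorname{ErfInv}(\epsilon)-\operatorname{ErfInv}(\epsilon_t/L_t(\delta_t))],&\text{Gaussian case},\\[3pt] \ln(1/\epsilon)-\frac12\delta_t^2,&\text{sub-Gaussian case}.\end{cases}$$

Since $\mathcal{SV}_{tk}=-s_{tk}^2/2$, these are exactly the procedures of [2, Section 3.3] and [2, Section 3.2.3]. The latter is written there in terms of $\varkappa_t=e^{-\delta_t^2/2}$.

#### 3.2.3. Characterizing performance

**Proposition 3.1** (cf. [2, Propositions 3.2 and 3.3]). *In both cases:*

(i) *If the input is a nuisance, $\mathcal T_t$ makes the signal conclusion with probability at most $\epsilon_t$. Hence the probability of a false alarm is at most $\epsilon$.*

(ii) *If $k$ is active at time $t$ and the input lies in $X_k^{\rho_{tk}}$, then $\mathcal T_t$ makes the signal conclusion with probability at least $1-\epsilon$.*

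### 3.3. Near-optimality

Let $\epsilon_t=\epsilon/d$ for all $t$. Fix $t$ and $k$ such that $\mathcal{SV}_{tk}(R_k)\le-\frac12\operatorname{ErfInv}^2(\epsilon)$, that is, $s_{tk}(R_k)\ge\operatorname{ErfInv}(\epsilon)$. The benchmark of [2] is the root $\rho_{tk}^*$ of the equation
$$s_{tk}(\rho)=\operatorname{ErfInv}(\epsilon).$$

**Proposition 3.2.** *In this situation, let*
$$\chi_0=\frac{g_t(K)}{\operatorname{ErfInv}(\epsilon)}=\begin{cases}\dfrac12\left[1+\dfrac{\operatorname{ErfInv}(\epsilon/(Kd))}{\operatorname{ErfInv}(\epsilon)}\right],&\text{Gaussian case},\\[12pt] \dfrac{\sqrt{\ln(Kd/\epsilon^2)}}{\operatorname{ErfInv}(\epsilon)},&\text{sub-Gaussian case}.\end{cases}$$
*Then $\chi_0\ge1$, and the following hold.*

(i) *If $\chi>\chi_0$, every signal of shape $k$ and magnitude at least $\chi\rho_{tk}^*$ is detected at time $t$ with probability at least $1-\epsilon$.*

(ii) *If $0<\rho<\rho_{tk}^*$, no test based on $y^t$ decides between $N$ and $X_k^\rho$ with both error probabilities at most $\epsilon$ for all admissible noises.*

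**Discussion.** Statement (i) is [2, Proposition 3.4], with the following lower bounds on $\chi$.

| Noise | Factor in [2] | Factor here |
|---|---|---|
| Gaussian, $\mathcal U$ has a largest element in the semidefinite order | $\chi_0$ | $\chi_0$ |
| Gaussian, $\mathcal U$ has no largest element | $\chi_0^2$ | $\chi_0$ |
| Sub-Gaussian | $\chi_0^2$ | $\chi_0$ |

As $\chi_0\ge1$, the original result follows in full. For $\epsilon=0.01$ and $K=d=16$, the last two factors drop from about $1.82$ and $2.73$ to about $1.35$ and $1.65$.

The ratio $\rho_{tk}/\rho_{tk}^*$ can equal $\chi_0$. Take $A=S_t=I_K$, $\mathcal U=\{I_K\}$, $N=V_k=\{0\}$, $W_k=\{re_k:r\ge1\}$ with $e_k$ the basis vectors, and $X=[-R,R]^K$ with $R>2g_t(K)$. Then $s_{tk}(\rho)=\rho/2$ and $\delta_t=g_t(K)$, so that $\rho_{tk}=\chi_0\rho_{tk}^*$.

### 3.4. Extension: unions of nuisance sets

In [2, Section 3.6], the noise is sub-Gaussian and $N=N_1\cup\dots\cup N_M$, where each $N_m\subset X$ is convex, compact and contains $0$. We still define $s_{tk}$ by (3.2). Lemma 3.1 remains true, since its proof uses only that $N$ is compact and $\lambda N\subset N$ for $0<\lambda\le1$.

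The procedure for this situation uses
$$g_t(L)=\sqrt{\ln(ML/(\epsilon\epsilon_t))}\quad(L\ge1),\qquad \alpha_t=\ln(M/\epsilon)-\tfrac12\delta_t^2.$$
It builds a detector $\phi_{tk}^m$ for each pair $N_m$, $X_k^{\rho_{tk}}$. The signal conclusion is made when, for some active $k$, one has $\phi_{tk}^m(y^t)<\alpha_t$ for all $m$.

**Proposition 3.3.** *Propositions 3.1 and 3.2 hold for this procedure, with*
$$\chi_0=\sqrt{\ln(KMd/\epsilon^2)}\big/\operatorname{ErfInv}(\epsilon).$$

Here $\rho_{tk}^*$ is the largest of the benchmarks for the individual sets $N_m$. We thus recover [2, Proposition 3.5], again with the square root of its factor.

## Appendix A. Proofs

We fix $t$ and omit the indices of $s_{tk}$ and $f_t$.

### A.1. Proof of Lemma 3.1

(i) Let $(z,x,\Theta)$ attain the minimum in (3.2), with $x=v+\rho w$, $v\in V_k$, $w\in W_k$. The sets $N$, $V_k$ and $X$ are convex and contain $0$. Hence $\lambda z\in N$ and $\lambda x=\lambda v+\lambda\rho w\in X_k^{\lambda\rho}$, and
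$$s(\lambda\rho)\le f(\lambda z,\lambda x,\Theta)=\lambda s(\rho).$$

(ii) By (i), there is at most one root, and $s(\rho_0)\le\delta$ for small $\rho_0>0$. Since $f$ is continuous and the sets (3.1), $N$ and $\mathcal U_t$ are compact, there is a largest $\rho$ with $s(\rho)\le\delta$.

Suppose that $s(\rho)<\delta$, so that $\rho<R_k$. Take a minimizer $(z,x,\Theta)$ in (3.2) and a point $x'\in X_k^{R_k}$. As $aW_k+bW_k=(a+b)W_k$ for $a,b>0$, we have
$$x_\lambda:=(1-\lambda)x+\lambda x'\in X_k^{(1-\lambda)\rho+\lambda R_k},\qquad0<\lambda<1.$$
For small $\lambda$ we still have $f(z,x_\lambda,\Theta)<\delta$, which contradicts the maximality of $\rho$. $\square$

### A.2. Proof of Lemma 3.2

Write $p=(z,x,\Theta)$, a point of the convex compact set $P=N\times X_k^\rho\times\mathcal U_t$. The quadratic function $\Phi(\cdot;p)$ has the unique minimizer $h(p)=\frac12\Theta^{-1}A_t(z-x)$, and
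$$\psi(p):=\Phi(h(p);p)=-\tfrac12h(p)^T\Theta h(p)=-\tfrac12f(p)^2.$$

Let $\bar p$ maximize the smooth function $\psi$ on $P$. Since $\nabla_h\Phi$ vanishes at $(h(\bar p);\bar p)$, the gradient of $\psi$ at $\bar p$ is that of the linear function $\Phi(h(\bar p);\cdot)$. By the first order optimality condition, $\bar p$ maximizes this linear function on $P$. Thus $(h(\bar p);\bar p)$ is a saddle point, with value $-s^2/2$.

Any saddle point $(h_*;p_*)$ has the same value and satisfies $h_*=h(p_*)$. Therefore
$$\phi(A_tz_*)=-\phi(A_tx_*)=\tfrac12h_*^TA_t(z_*-x_*)=h_*^T\Theta_*h_*=s^2.$$
The inequalities (3.5) now say precisely that $p_*$ maximizes $\Phi(h_*;\cdot)$ in $z$, in $x$ and in $\Theta$. $\square$

### A.3. Proof of Proposition 3.1

Let $k$ be active, and write $\delta=\delta_t$, $\alpha=\alpha_t$, $L=L_t(\delta_t)$. For an input $x$, we have $\phi_{tk}(y^t)=\phi_{tk}(A_tx)+\eta$ with $\eta=h_*^T\xi^t$. By (3.5),
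$$\begin{aligned}x\in N&\ \Rightarrow\ \operatorname{Prob}\{\phi_{tk}(y^t)<\alpha\}\le p_1:=\operatorname{Prob}\{-\eta\ge\delta^2-\alpha\},\\ x\in X_k^{\rho_{tk}}&\ \Rightarrow\ \operatorname{Prob}\{\phi_{tk}(y^t)\ge\alpha\}\le p_2:=\operatorname{Prob}\{\eta\ge\delta^2+\alpha\}.\end{aligned}$$
There are $L$ active shapes, so it suffices to check that $p_1\le\epsilon_t/L$ and $p_2\le\epsilon$.

In the Gaussian case, $\eta$ is centered normal, with variance at most $\delta^2$ by (3.5). Put $a=\operatorname{ErfInv}(\epsilon_t/L)>0$ and $b=\operatorname{ErfInv}(\epsilon)>0$. Then $\alpha=\delta(b-a)/2$, and $\delta\ge(a+b)/2$ by (3.6). Hence $\delta^2-\alpha\ge\delta a$ and $\delta^2+\alpha\ge\delta b$, which gives both bounds.

In the sub-Gaussian case, $\mathbf E\,e^{\pm\eta}\le e^{\delta^2/2}$ by (3.5). Markov's inequality and (3.6) give
$$p_1\le e^{\alpha-\delta^2/2}=e^{-\delta^2}/\epsilon\le\epsilon_t/L,\qquad p_2\le e^{-\alpha-\delta^2/2}=\epsilon.\qquad\square$$

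### A.4. Proof of Proposition 3.2

We have $\chi_0\ge1$ because $\operatorname{ErfInv}$ is decreasing and $\operatorname{ErfInv}^2(\epsilon)\le\ln(1/\epsilon^2)$.

(i) Let the input lie in $X_k^\rho$ with $\rho=\chi\rho_{tk}^*$. In particular, $\rho\le R_k$. By Lemma 3.1(i) with $\lambda=1/\chi$, and by (3.6),
$$s(R_k)\ \ge\ s(\rho)\ \ge\ \chi\,s(\rho_{tk}^*)\ =\ \chi\operatorname{ErfInv}(\epsilon)\ >\ g_t(K)\ \ge\ \delta_t.$$
So $k$ is active, and $\rho>\rho_{tk}$ since $s$ is nondecreasing. The input therefore lies in $X_k^{\rho_{tk}}$, and Proposition 3.1(ii) applies.

(ii) Lemma 3.1(i) gives $s(\rho)<\operatorname{ErfInv}(\epsilon)$. Take a minimizer $(z,x,\Theta)$ in (3.2). The noise $\xi^t\sim\mathcal N(0,\Theta)$ is admissible in both cases. By the Neyman–Pearson lemma, the error probabilities of any test between $\mathcal N(A_tz,\Theta)$ and $\mathcal N(A_tx,\Theta)$ sum to at least $2\operatorname{Erf}(s(\rho))>2\epsilon$. $\square$

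### A.5. Proof of Proposition 3.3

We keep the notation of Section A.3. The separation of each $N_m$ from $X_k^{\rho_{tk}}$ is at least $\delta$. So (3.5) gives $\mathbf E\,e^{-\phi_{tk}^m(y^t)}\le e^{-\delta^2/2}$ for inputs in $N_m$, and $\mathbf E\,e^{\phi_{tk}^m(y^t)}\le e^{-\delta^2/2}$ for inputs in $X_k^{\rho_{tk}}$.

For an input in $N_m$, a false alarm at time $t$ requires $\phi_{tk}^m(y^t)<\alpha$ for some active $k$. This has probability at most $Le^{\alpha-\delta^2/2}=LMe^{-\delta^2}/\epsilon\le\epsilon_t$. For an input in $X_k^{\rho_{tk}}$, a miss requires $\phi_{tk}^m(y^t)\ge\alpha$ for some $m$. This has probability at most $Me^{-\alpha-\delta^2/2}=\epsilon$. Thus Proposition 3.1 holds, and Section A.4 applies unchanged. $\square$

## References

[1] M. V. Burnashev. On the minimax detection of an imperfectly known signal in a white noise background. *Theory Probab. Appl.* **24**:107–119, 1979.

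[2] Y. Cao, V. Guigues, A. Juditsky, A. Nemirovski and Y. Xie. Change detection via affine and quadratic detectors. *Electron. J. Statist.* **12**:1–57, 2018. arXiv:1608.00524.

[3] H. Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. *Ann. Math. Statist.* **23**:493–507, 1952.

[4] D. L. Donoho. Statistical estimation and optimal recovery. *Ann. Statist.* **22**:238–270, 1994.

[5] A. Goldenshluger, A. Juditsky and A. Nemirovski. Hypothesis testing by convex optimization. *Electron. J. Statist.* **9**:1645–1712, 2015.

[6] V. Guigues, A. Juditsky and A. Nemirovski. Hypothesis testing via Euclidean separation. arXiv:1705.07196, 2017.

[7] A. Juditsky and A. Nemirovski. Hypothesis testing via affine detectors. *Electron. J. Statist.* **10**:2204–2242, 2016.

[8] S.-J. Kim and S. Boyd. A minimax theorem with applications to machine learning, signal processing, and finance. *SIAM J. Optim.* **19**:1344–1367, 2008.

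[9] G. Lorden. Procedures for reacting to a change in distribution. *Ann. Math. Statist.* **42**:1897–1908, 1971.

[10] E. S. Page. Continuous inspection schemes. *Biometrika* **41**:100–115, 1954.

[11] A. N. Shiryaev. On optimum methods in quickest detection problems. *Theory Probab. Appl.* **8**:22–46, 1963.

[12] S. Verdú and H. V. Poor. On minimax robustness: a general approach and applications. *IEEE Trans. Inform. Theory* **30**:328–340, 1984.
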